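\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\tail}{\overline{\nu}}
\newcommand{\Tmin}{\underline{T}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Extremes of last progeny modified branching random walks]{A Short Proof of the Limit Theorems for\\ Last Progeny Modified Branching Random Walks}
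\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Move each particle in the $n$th generation of a branching random walk by an independent variable whose right tail decays exponentially. Ghosh and Mallein found the limit of the resulting extremal process in each of three regimes. We give a simpler proof of their results. In the critical regime, an elementary inequality for sums of independent variables and a first moment bound replace the Seneta--Heyde theorem, the convergence of the critical Gibbs measure and the tightness of the maximum. The same argument covers a wider class of perturbations.
\end{abstract}

\maketitle

\section{Introduction}

In a branching random walk (BRW), an ancestor at the origin has children at the atoms of a point process on $\R$, and each child founds an independent copy of the system, shifted to its own position. A particle $u$ has position $S_u$, generation $|u|$ and ancestral line $u_0,\ldots,u_{|u|}=u$. The number of children may be infinite. Our standing assumption is
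\begin{equation}
\label{eq:super}
  \E\left[\#\{u:|u|=1\}\right]>1.
\end{equation}
Set $\kappa(\theta)=\log\E\big[\sum_{|u|=1}\e^{\theta S_u}\big]$. When $\kappa(\theta)<\infty$ and the expectations make sense, set
\[
  \kappa'(\theta)=\E\Big[\sum_{|u|=1}S_u\e^{\theta S_u-\kappa(\theta)}\Big],\qquad
  \kappa''(\theta)=\E\Big[\sum_{|u|=1}(S_u-\kappa'(\theta))^2\e^{\theta S_u-\kappa(\theta)}\Big].
\]

The maximum $M_n=\sup_{|u|=n}S_u$ is well understood. Its speed was found by \citet{Big76}, its logarithmic correction by \citet{ABR} and \citet{HS}, and its limit law by \citet{Aid}. \citet{Mad17} then obtained the limit of the whole configuration seen from the tip. The last four results involve a parameter $\theta_0>0$ such that
\begin{equation}
\label{eq:theta0}
  \theta_0\kappa'(\theta_0)=\kappa(\theta_0).
\end{equation}

The \emph{last progeny modified BRW} of \citet{BG}, also studied by \citet{Kow}, is the point measure
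\[
  \calE_n=\sum_{|u|=n}\delta_{S_u+Y_u},
\]
where the $Y_u$ are i.i.d.\ with law $\nu$ and independent of the BRW. The main case of interest is
\begin{equation}
\label{eq:tail}
  \tail(x):=\nu([x,\infty))\sim L(x)\e^{-\theta x}\quad\text{as }x\to\infty,
\end{equation}
with $\theta>0$ and $L$ regularly varying of index $\alpha$. \citet{GM} proved four limit theorems for $\calE_n$, covering the regimes $\theta<\theta_0$, $\theta=\theta_0$ and $\theta>\theta_0$. We reprove all four. The principal simplification is in the critical regime, which is the hardest of the three.

Below, $\tau_x$ shifts a point measure by $x$, and convergence in law of point measures refers to the vague topology on $\R$. We write PPP$(\lambda)$ for a point process that is Poisson with intensity $\lambda$, given the random measure $\lambda$.

\subsection{The limit in the subcritical regime}

If $\kappa(\theta)<\infty$, the additive martingale $W_n(\theta)=\sum_{|u|=n}\e^{\theta S_u-n\kappa(\theta)}$ is non-negative, so it has an a.s.\ limit $W_\infty(\theta)$.

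\begin{theorem}
\label{thm:exact}
Suppose that \eqref{eq:tail} holds with $L$ a positive constant and that $\kappa(\theta)<\infty$. Let $m_n=n\frac{\kappa(\theta)}{\theta}+\frac1\theta\log L$. Then $\tau_{-m_n}\calE_n$ converges in law to a {\rm PPP}$(W_\infty(\theta)\theta\e^{-\theta x}\dd x)$.
\end{theorem}

\begin{theorem}
\label{thm:sub}
Suppose that \eqref{eq:tail} holds, that $\kappa(\theta-\delta)+\kappa(\theta+\delta)<\infty$ for some $\delta>0$, and that $\theta\kappa'(\theta)<\kappa(\theta)$. Let
\[
  m_n=n\frac{\kappa(\theta)}{\theta}+\frac1\theta\log L(n),\qquad
  c_1=\Big(\frac{\kappa(\theta)}{\theta}-\kappa'(\theta)\Big)^\alpha.
\]
Then $\tau_{-m_n}\calE_n$ converges in law to a {\rm PPP}$(c_1W_\infty(\theta)\theta\e^{-\theta x}\dd x)$.
\end{theorem}

These are Theorems~1.2 and~1.3 of \citet{GM}. Their hypotheses also make $W_n(\theta)$ uniformly integrable. This ensures that the limit is not trivial, but is not needed for the convergence.

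\subsection{The limit in the critical regime}

Suppose that \eqref{eq:theta0} holds and $\kappa''(\theta_0)<\infty$. The derivative martingale
\[
  Z_n=\sum_{|u|=n}(n\kappa'(\theta_0)-S_u)\e^{\theta_0S_u-n\kappa(\theta_0)}
\]
then has an a.s.\ limit $Z_\infty\in[0,\infty)$. This is due to \citet{BK}, and the short argument is recalled in Section~\ref{sec:critical}. By \citet{Aid} and \citet{Che}, $Z_\infty$ is non-trivial exactly when
\begin{equation}
\label{eq:moment}
  \E\big[W_1(\theta_0)(\log_+W_1(\theta_0))^2\big]+\E\big[\overline W_1\log_+\overline W_1\big]<\infty,
\end{equation}
where $\overline W_1=\sum_{|u|=1}(\kappa'(\theta_0)-S_u)_+\e^{\theta_0S_u-\kappa(\theta_0)}$.

\begin{theorem}
\label{thm:critical}
Suppose that \eqref{eq:tail} holds with $\alpha\in(-2,2)$, that $\kappa(\theta)$ and $\kappa''(\theta)$ are finite, and that $\theta\kappa'(\theta)=\kappa(\theta)$. Let
\[
  m_n=n\frac{\kappa(\theta)}{\theta}+\frac1\theta\log L(\sqrt n)-\frac1{2\theta}\log n,\qquad
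  c_2=\sqrt{\frac{2}{\pi\kappa''(\theta)}}\,(2\kappa''(\theta))^{\alpha/2}\,\Gamma\Big(\frac\alpha2+1\Big).
\]
Then $\tau_{-m_n}\calE_n$ converges in law to a {\rm PPP}$(c_2Z_\infty\theta\e^{-\theta x}\dd x)$.
\end{theorem}

\begin{remark}
Theorem~1.4 of \citet{GM} is the case $\alpha\in(-2,0)$, under \eqref{eq:moment}. Their Remark~1.6 predicts an extension to $\alpha\ge0$ under stronger integrability. For $\alpha<2$, no further assumption turns out to be needed.
\end{remark}

\subsection{The limit in the supercritical regime}

Assume here that the reproduction law is non-lattice, that \eqref{eq:theta0} and \eqref{eq:moment} hold and that $\kappa''(\theta_0)<\infty$. Let
\[
  m_n=n\kappa'(\theta_0)-\frac{3}{2\theta_0}\log n,\qquad \calZ_n=\sum_{|u|=n}\delta_{S_u-m_n}.
\]
\citet[Theorem~1.1 and Proposition~2.1]{Mad17} proved that
\begin{equation}
\label{eq:madaule}
  \calZ_n\to\calZ_\infty\text{ in law},\qquad
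  \Big(\sum_{|u|=n}\e^{\gamma(S_u-m_n)}\Big)_{n\ge1}\text{ is tight for each }\gamma>\theta_0,
\end{equation}
for some point process $\calZ_\infty=\sum_i\delta_{z_i}$. The following is Theorem~1.7 of \citet{GM}.

\begin{theorem}
\label{thm:super}
Under these assumptions, suppose that $\tail(x)\le C\e^{-\theta x}$ for all $x\in\R$, for some $C>0$ and $\theta>\theta_0$. Then $\tau_{-m_n}\calE_n$ converges in law to $\sum_i\delta_{z_i+Y_i}$, where the $Y_i$ are i.i.d.\ with law $\nu$ and independent of $\calZ_\infty$.
\end{theorem}

This statement is formulated in terms of Madaule's limit, and for $\nu=\delta_0$ it is his theorem. Like Ghosh and Mallein, we deduce it from \eqref{eq:madaule}, and we only shorten the deduction. The proofs of the other three theorems quote no limit theorem for the BRW.

\subsection{Heuristics and earlier proofs}

Given the BRW, the mean number of atoms of $\calE_n$ in $[m_n,\infty)$ is
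\[
  \Lambda_n=\sum_{|u|=n}\tail(m_n-S_u).
\]
Theorems~\ref{thm:exact}--\ref{thm:critical} amount to finding the limit of $\Lambda_n$. In the critical regime, the particles that matter lie at distance of order $\sqrt n$ below $n\kappa'(\theta)$. The term of such a particle in $\Lambda_n$ is at most a constant times its term in $Z_n$. Now group the particles by their ancestor in a large generation $k$, so that both sums split into conditionally independent pieces. Since $Z_n$ converges, it is nearly determined by generation $k$. A sum of smaller pieces inherits this property (Lemma~\ref{lem:compare}), so only a conditional mean remains to be computed.

At this point \citet{GM} use three theorems instead: the Seneta--Heyde norming of \citet{AS}, the convergence of the critical Gibbs measure \citep{Mad16}, and the tightness of the centred maximum \citep{Mal}. Aïdékon and Shi compare $W_n$ with a truncated derivative martingale through the second moment of their ratio under a spine measure. \citet{BM} simplified that proof, and theirs is the argument closest to ours. From it we borrow the barrier imposed from generation $k$ onwards and the use of conditional Laplace transforms. Their main step is a truncated first moment estimate, proved with a spine decomposition, the potential kernel of a killed walk and \eqref{eq:moment}. Lemma~\ref{lem:compare}, an inequality in the spirit of the classical contraction principle, makes that step unnecessary. From Ghosh and Mallein we keep the reduction to a sum over the BRW, and the use of a ballot estimate to discard the particles near the tip.

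\subsection{Organization of the article}

Section~\ref{sec:laplace} contains the reduction to $\Lambda_n$, the comparison inequality and two standard tools. Section~\ref{sec:proofs} treats the three regimes in turn.

\section{Laplace transforms of sums of independent variables}
\label{sec:laplace}

Let $\calT$ be the set of non-negative continuous functions on $\R$ with compact support, and write $\pair{\mathcal X,\phi}=\int\phi\,\dd\mathcal X$. Convergence in law to a point process is equivalent to convergence of the Laplace transforms $\E[\e^{-\pair{\mathcal X,\phi}}]$ for all $\phi\in\calT$. The letter $C$ denotes a constant that may change from line to line.

For a summable family of numbers $q_i\in[0,1]$, the bounds $0\le\e^{-q}-(1-q)\le q^2$ and a telescoping sum give
\begin{equation}
\label{eq:product}
  \prod_i(1-q_i)\le\exp\Big(-\sum_iq_i\Big)\le\prod_i(1-q_i)+\sum_iq_i^2.
\end{equation}
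We use this twice. The first use is the classical Poisson approximation.

\begin{lemma}
\label{lem:poisson}
Assume \eqref{eq:tail}. If $M_n-m_n\to-\infty$ and $\Lambda_n\to\Lambda<\infty$ in probability, then $\tau_{-m_n}\calE_n$ converges in law to a {\rm PPP}$(\Lambda\theta\e^{-\theta x}\dd x)$.
\end{lemma}

\begin{proof}
Passing to subsequences, we may assume that both limits hold a.s. Condition on the BRW $S$. For each $x$, we have $\tail(y+x)/\tail(y)\to\e^{-\theta x}$ as $y\to\infty$. Hence the conditional intensity $\lambda_n$ of $\tau_{-m_n}\calE_n$ satisfies
\[
  \lambda_n([x,\infty))=\sum_{|u|=n}\tail(m_n-S_u+x)\longrightarrow\Lambda\e^{-\theta x},
\]
so $\lambda_n\to\Lambda\theta\e^{-\theta x}\dd x$ vaguely. For $\phi\in\calT$, put $q_u=\E[1-\e^{-\phi(S_u+Y_u-m_n)}\mid S]$. Then $\sum_{|u|=n}q_u=\pair{\lambda_n,1-\e^{-\phi}}$, and $\sup_{|u|=n}q_u\to0$ because $M_n-m_n\to-\infty$. By \eqref{eq:product},
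\[
  \E\big[\e^{-\pair{\tau_{-m_n}\calE_n,\phi}}\mid S\big]=\prod_{|u|=n}(1-q_u)\longrightarrow
  \exp\Big(-\Lambda\int(1-\e^{-\phi(x)})\theta\e^{-\theta x}\dd x\Big).
\]
Taking expectations proves the lemma.
\end{proof}

The second use is the comparison inequality. Let $\psi(x)=\e^{-x}-1+x$. This function is non-negative, increases on $[0,\infty)$, and satisfies $\psi(x)\ge\psi(\epsilon)>0$ whenever $|x|\ge\epsilon>0$.

\begin{lemma}
\label{lem:compare}
Let $(\xi_i,\zeta_i)$ be countably many independent pairs with $0\le\xi_i\le\zeta_i$. Put $\xi=\sum_i\xi_i$ and $\zeta=\sum_i\zeta_i$, and suppose that $\E[\zeta]<\infty$. For every $\epsilon>0$,
\[
  \psi(\epsilon)\,\P\big(|\xi-\E[\xi]|\ge\epsilon\big)\le
  \e^{\E[\zeta]}\Big(\E[\e^{-\zeta}]-\e^{-\E[\zeta]}+\sum_i\E[\zeta_i]^2\Big).
\]
\end{lemma}

\begin{proof}
By Markov's inequality, the left side is at most $\E[\psi(\xi-\E[\xi])]=\e^{\E[\xi]}\E[\e^{-\xi}]-1$. Moreover,
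\[
  \e^{\E[\xi]}\E[\e^{-\xi}]\le\exp\Big(\sum_i\E[\psi(\xi_i)]\Big)
  \le\exp\Big(\sum_i\E[\psi(\zeta_i)]\Big)
  \le\e^{\E[\zeta]}\Big(\E[\e^{-\zeta}]+\sum_i\E[\zeta_i]^2\Big).
\]
The first step is \eqref{eq:product} with $q_i=\E[1-\e^{-\xi_i}]$, the second is the monotonicity of $\psi$, and the third is \eqref{eq:product} with $q_i=\E[1-\e^{-\zeta_i}]\le\E[\zeta_i]$.
\end{proof}

We next rewrite $\Lambda_n$. Assume \eqref{eq:tail} and $\kappa(\theta)<\infty$, and set
\[
  V_u=|u|\frac{\kappa(\theta)}{\theta}-S_u,\qquad w_u=\e^{-\theta V_u},\qquad
  b_n=n\frac{\kappa(\theta)}{\theta}-m_n,\qquad \ell(y)=\e^{\theta y}\tail(y).
\]
Then $W_n(\theta)=\sum_{|u|=n}w_u$. Since $m_n-S_u=V_u-b_n$ for $|u|=n$,
\begin{equation}
\label{eq:Lambda}
  \Lambda_n=\sum_{|u|=n}w_uf_n(V_u),\qquad\text{where }f_n(y)=\e^{\theta b_n}\ell(y-b_n).
\end{equation}
The function $\ell$ is equivalent to $L$ at $+\infty$ and is bounded on each half-line $(-\infty,x]$. As $L(x)=x^{\alpha+o(1)}$, it is bounded by a polynomial on $\R$. The uniform convergence theorem and Potter's bound \citep[Theorems~1.5.2 and~1.5.6]{BGT} give, for any fixed $\beta>|\alpha|$,
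\begin{align}
  \ell(tx)/L(x)&\to t^\alpha&&\text{as $x\to\infty$, locally uniformly in $t\in(0,\infty)$},\label{eq:uct}\\
  \ell(y)/L(x)&\le2\max(y/x,x/y)^\beta&&\text{for all large $x$ and $y$}.\label{eq:potter}
\end{align}

Let $(T_n)$ be the random walk whose step has law $A\mapsto\E[\sum_{|u|=1}w_u\mathbf 1_{\{V_u\in A\}}]$. It starts from $x$ under $\P_x$ and from $0$ under $\P$. Its step has mean $\kappa(\theta)/\theta-\kappa'(\theta)$ and variance $\kappa''(\theta)$, when these are defined. Let $\calF_k$ be generated by the BRW up to generation $k$. Induction on $n$ gives the many-to-one formula \citep[Theorem~1.1]{Shi}: for $|v|=k\le n$ and measurable $f\ge0$,
\begin{equation}
\label{eq:mto}
  \E\Big[\sum_{|u|=n,\,u_k=v}w_uf(V_{u_k},\ldots,V_{u_n})\Bigm|\calF_k\Big]=w_v\,\E_{V_v}[f(T_0,\ldots,T_{n-k})].
\end{equation}
The last tool is due to \citet{Big98}; see also \citet[Lemma~3.1]{Shi}. We include the standard proof.

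\begin{lemma}
\label{lem:min}
Almost surely, $\inf_{|u|=n}V_u\to\infty$ (with $\inf\emptyset=\infty$) and $\inf_uV_u>-\infty$.
\end{lemma}

\begin{proof}
The second claim holds because $w_u\le\sup_nW_n(\theta)<\infty$. Let $X=\limsup_n\sup_{|u|=n}w_u$. It is at most $W_\infty(\theta)$, hence integrable. For $|v|=1$, let $X_v$ be the copy of $X$ defined by the subtree of $v$. By Doob's inequality, given $\calF_1$, this subtree contains some $u$ with $w_u>\epsilon$ with probability at most $w_v/\epsilon$. By the Borel--Cantelli lemma, only finitely many subtrees do so, for each $\epsilon>0$. Hence $X=\sup_{|v|=1}w_vX_v$. But $\sum_{|v|=1}w_vX_v$ has the same mean as $X$, so a.s.\ at most one $X_v$ is non-zero. Given $\calF_1$ the $X_v$ are i.i.d., and by \eqref{eq:super} there are two or more of them with positive probability. Thus $X=0$ a.s.
\end{proof}

\section{Proofs of the theorems}
\label{sec:proofs}

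\subsection{Below the boundary case}

In both proofs we check the two hypotheses of Lemma~\ref{lem:poisson}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Here $\e^{\theta b_n}=1/L$, so $f_n$ does not depend on $n$ and tends to $1$ at $+\infty$. By Lemma~\ref{lem:min} and \eqref{eq:Lambda}, a.s.\ $M_n-m_n\to-\infty$ and $\Lambda_n=(1+o(1))W_n(\theta)\to W_\infty(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Here $\e^{\theta b_n}=1/L(n)$, so $b_n=O(\log n)$. The walk has drift $\mu=\kappa(\theta)/\theta-\kappa'(\theta)>0$, and $\E[\e^{\delta|T_1|}]<\infty$. By Chernoff's bound, the event $B_n=\{|T_n-\mu n|>\mu n/2\}$ has exponentially small probability. For fixed $A$ and large $n$, \eqref{eq:mto} gives
\[
  \P(M_n-m_n>-A)\le\E[\e^{\theta T_n};\,T_n<b_n+A]\le\e^{\theta(b_n+A)}\P(B_n)\longrightarrow0.
\]
Since $c_1=\mu^\alpha$, it also gives
\[
  \E\big[|\Lambda_n-c_1W_n(\theta)|\big]\le\E\big[|f_n(T_n)-\mu^\alpha|\big].
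\]
Outside $B_n$ we have $f_n(T_n)=(T_n/n)^\alpha+o(1)$ uniformly, by \eqref{eq:uct}. This part of the expectation tends to $0$ by the law of large numbers and bounded convergence. The part on $B_n$ tends to $0$ by the Cauchy--Schwarz inequality, because $\E[f_n(T_n)^2]$ grows at most polynomially in $n$. So $\Lambda_n\to c_1W_\infty(\theta)$ in probability.
\end{proof}

\subsection{In the boundary case}
\label{sec:critical}

We work under the assumptions of Theorem~\ref{thm:critical}. Now $Z_n=\sum_{|u|=n}w_uV_u$, and $(T_n)$ is centred with finite variance $\sigma^2=\kappa''(\theta)$. We have $\sigma>0$, since otherwise every $w_u$ would equal $1$ and $\E[W_1(\theta)]=1$ would contradict \eqref{eq:super}. Write $\Tmin_n=\min_{0\le j\le n}T_j$ and
\[
  \rho(\dd y)=\sqrt{2/\pi}\,\sigma^{-3}\,y\,\e^{-y^2/(2\sigma^2)}\mathbf 1_{\{y>0\}}\dd y.
\]
The substitution $s=y^2/(2\sigma^2)$ shows that $\int y^\alpha\rho(\dd y)=c_2$.

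We quote three classical facts, valid for every centred random walk of variance $\sigma^2\in(0,\infty)$. Let $h$ be the renewal function of its strict descending ladder heights, normalised so that $h(x)\sim x$ as $x\to\infty$, with $h=0$ on $(-\infty,0)$. For $x,y\ge0$ and $n\ge1$,
\begin{gather}
  \E_x[h(T_n);\,\Tmin_n\ge0]=h(x),\qquad C^{-1}(1+x)\le h(x)\le C(1+x),\label{eq:harmonic}\\
  \sqrt n\,\P_x(T_n/\sqrt n\in\cdot\,,\ \Tmin_n\ge0)\longrightarrow h(x)\rho\quad\text{weakly as $n\to\infty$},\label{eq:rayleigh}\\
  \P_x(T_n\le y,\ \Tmin_n\ge0)\le C(1+x)(1+y)^2n^{-3/2}.\label{eq:ballot}
\end{gather}
All three are collected in \citet[Section~2.2]{AS}, where Lemma~2.1 identifies the constant in $\rho$ and Lemma~2.2 gives \eqref{eq:ballot}. The limit \eqref{eq:rayleigh}, which includes convergence of the total masses, goes back to \citet{Igl}, \citet{Bol} and \citet{Koz}.

For $|v|=k\le n$, let $\calD_n(v)$ be the set of particles $u$ of generation $n$ with $u_k=v$ and $V_{u_j}\ge0$ for $k\le j\le n$. Put
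\[
  H_n=\sum_{|u|=n}w_uh(V_u),\qquad
  \zeta_v=\sum_{u\in\calD_n(v)}w_uh(V_u),\qquad
  H_{k,n}=\sum_{|v|=k}\zeta_v.
\]
By \eqref{eq:mto} and \eqref{eq:harmonic}, $\E[\zeta_v\mid\calF_k]=w_vh(V_v)$, and $(H_{k,n})_{n\ge k}$ is a non-negative martingale started from $H_k$. It coincides with $(H_n)_{n\ge k}$ on the event
\[
  G_k=\{V_u\ge0\text{ whenever }|u|\ge k\},
\]
and $\P(G_k)\to1$ by Lemma~\ref{lem:min}. So $H_n$ has a finite limit a.s. Since $h(x)\sim x$, Lemma~\ref{lem:min} shows that $Z_n$ has the same limit, and that
\begin{equation}
\label{eq:H}
  H_k\to Z_\infty,\qquad \eta_k:=\sup_{|v|=k}w_vh(V_v)\to0\qquad\text{a.s.}
\end{equation}
Here $\eta_k=0$ if generation $k$ is empty.

We first discard the particles for which $V_u$ is not of order $\sqrt n$. For $r>1$, let $\Lambda_n^{(r)}$ be the part of the sum \eqref{eq:Lambda} coming from the particles with $V_u/\sqrt n\notin[1/r,r]$. Note that now
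\[
  f_n(y)=\sqrt n\,\ell(y-b_n)/L(\sqrt n),\qquad b_n=O(\log n).
\]

\begin{lemma}
\label{lem:outside}
We have $\lim_{r\to\infty}\limsup_{n\to\infty}\E[\Lambda_n^{(r)}\wedge1]=0$.
\end{lemma}

\begin{proof}
Fix $a>0$ and $\beta\in(|\alpha|,2)$. Constants may depend on both. For $x\ge0$, let
\[
  R_n(x)=\max\Big(\frac{1+x}{\sqrt n},\frac{\sqrt n}{1+x}\Big).
\]
For large $n$ and all $x\ge0$,
\begin{equation}
\label{eq:envelope}
  f_n(x-a)\le C\sqrt n\,R_n(x)^\beta.
\end{equation}
Indeed, for $x\ge(\log n)^2$ this follows from \eqref{eq:potter}, as $x-a-b_n$ is within a factor $2$ of $1+x$. For $x\le(\log n)^2$, we have $\ell(x-a-b_n)/L(\sqrt n)\le n^{-\alpha/2+o(1)}$, whereas $R_n(x)^\beta=n^{\beta/2+o(1)}$.

Next, for all $t>0$,
\begin{equation}
\label{eq:Rtail}
  \sqrt n\,\P_a(R_n(T_n)\ge t,\ \Tmin_n\ge0)\le Ct^{-2}.
\end{equation}
For the event $\{1+T_n\le\sqrt n/t\}$ this is \eqref{eq:ballot}. For the event $\{1+T_n\ge t\sqrt n\}$ it is Markov's inequality. Indeed, stopping the martingale $(1+T_j)^2-\sigma^2j$ when the walk becomes negative, and using \eqref{eq:rayleigh}, we get
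\[
  \E_a[(1+T_n)^2;\,\Tmin_n\ge0]\le(1+a)^2+\sigma^2\sum_{j<n}\P_a(\Tmin_j\ge0)\le C\sqrt n.
\]

For large $n$, the condition $(x-a)/\sqrt n\notin[1/r,r]$ forces $R_n(x)\ge r/2$. By \eqref{eq:mto} and \eqref{eq:envelope}, and then by integrating the tail \eqref{eq:Rtail},
\[
  \E\big[\Lambda_n^{(r)};\,\inf_uV_u\ge-a\big]
  \le C\sqrt n\,\E_a\big[R_n(T_n)^\beta;\,R_n(T_n)\ge r/2,\ \Tmin_n\ge0\big]\le Cr^{\beta-2}.
\]
So $\limsup_n\E[\Lambda_n^{(r)}\wedge1]\le Cr^{\beta-2}+\P(\inf_uV_u<-a)$. Let $r\to\infty$, and then $a\to\infty$ using Lemma~\ref{lem:min}.
\end{proof}

The remaining particles are handled by comparison with $H_n$.

\begin{lemma}
\label{lem:inside}
Let $F\ge0$ be a bounded, a.e.\ continuous Borel function with compact support in $(0,\infty)$. Then
\[
  X_n:=\sqrt n\sum_{|u|=n}w_uF(V_u/\sqrt n)\longrightarrow\pair{\rho,F}Z_\infty\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
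We have $F(y)\le Cy_+$. By \eqref{eq:harmonic}, after multiplying $F$ by a positive constant, we may assume that $\sqrt nF(x/\sqrt n)\le h(x)$ for all $x$ and $n$. For $|v|=k\le n$, put
\[
  \xi_v=\sqrt n\sum_{u\in\calD_n(v)}w_uF(V_u/\sqrt n),\qquad X_{k,n}=\sum_{|v|=k}\xi_v.
\]
Then $0\le\xi_v\le\zeta_v$, and the pairs $(\xi_v,\zeta_v)$ are independent given $\calF_k$. For fixed $k$, \eqref{eq:mto} and \eqref{eq:rayleigh} give
\[
  \E[X_{k,n}\mid\calF_k]=\sum_{|v|=k}w_v\sqrt n\,\E_{V_v}\big[F(T_{n-k}/\sqrt n);\,\Tmin_{n-k}\ge0\big]
  \longrightarrow\pair{\rho,F}H_k\quad\text{a.s.}
\]
The limit passes through the sum because the term of index $v$ is at most $\E[\zeta_v\mid\calF_k]=w_vh(V_v)$. By \eqref{eq:H} and a diagonal argument, we can choose $k=k(n)\le n$ tending to infinity so slowly that
\begin{equation}
\label{eq:mean}
  \E[X_{k,n}\mid\calF_k]\longrightarrow\pair{\rho,F}Z_\infty\quad\text{in probability.}
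\end{equation}

With this choice of $k$, apply Lemma~\ref{lem:compare} conditionally on $\calF_k$:
\begin{equation}
\label{eq:conc}
  \psi(\epsilon)\,\P\big(|X_{k,n}-\E[X_{k,n}\mid\calF_k]|\ge\epsilon\bigm|\calF_k\big)
  \le\e^{H_k}\Big(\E\big[\e^{-H_{k,n}}-\e^{-H_k}\bigm|\calF_k\big]+\eta_kH_k\Big).
\end{equation}
The conditional expectation on the right has $L^1$ norm at most $\E[|\e^{-H_n}-\e^{-H_k}|]+\P(G_k^c)$, which tends to $0$ by \eqref{eq:H} and bounded convergence. By \eqref{eq:H} again, the right side of \eqref{eq:conc} tends to $0$ in probability. The left side is bounded, so its mean tends to $0$. Thus $X_{k,n}-\E[X_{k,n}\mid\calF_k]\to0$ in probability. Since $X_n=X_{k,n}$ on $G_k$, the lemma follows from \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
By \eqref{eq:uct}, $f_n(y\sqrt n)=(1+o(1))\sqrt n\,y^\alpha$ uniformly in $y\in[1/r,r]$. Lemma~\ref{lem:inside} with $F(y)=y^\alpha\mathbf 1_{[1/r,r]}(y)$ therefore gives
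\[
  \sum_{|u|=n}w_uf_n(V_u)\mathbf 1_{\{V_u/\sqrt n\in[1/r,r]\}}\longrightarrow Z_\infty\int_{1/r}^ry^\alpha\rho(\dd y)\quad\text{in probability.}
\]
Letting $r\to\infty$ and using Lemma~\ref{lem:outside}, we get $\Lambda_n\to c_2Z_\infty$ in probability.

Now fix $A$ and $r$. If $M_n-m_n>-A$, some particle of generation $n$ has $V_u<b_n+A$. For large $n$ this particle is counted in $\Lambda_n^{(r)}$, so $\Lambda_n^{(r)}\ge\tail(A)>0$. Hence
\[
  \P(M_n-m_n>-A)\le\E[\Lambda_n^{(r)}\wedge1]/\tail(A),
\]
and Lemma~\ref{lem:outside} shows that $M_n-m_n\to-\infty$ in probability. Lemma~\ref{lem:poisson} applies.
\end{proof}

\begin{remark}
If $\nu$ is the exponential law of rate $\theta$ and $L=1$, then $\Lambda_n=\sqrt n\,W_n(\theta)$ on $\{M_n\le m_n\}$. So the argument also reproves the theorem of \citet{AS}, that $\sqrt n\,W_n(\theta)\to\sqrt{2/(\pi\sigma^2)}\,Z_\infty$ in probability.
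\end{remark}

\subsection{Above the boundary case}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Fix $\gamma\in(\theta_0,\theta)$ and let $Q_n=\sum_{|u|=n}\e^{\gamma(S_u-m_n)}$. By \eqref{eq:madaule} and the portmanteau theorem, $\sum_i\e^{\gamma z_i}<\infty$ a.s. As $\tail(x)\le C\e^{-\gamma x}$, the measure $\sum_i\delta_{z_i+Y_i}$ is a.s.\ locally finite.

Let $\phi\in\calT$ and $g(x)=-\log\int\e^{-\phi(x+y)}\nu(\dd y)$. Integrating out the perturbations, we see that the Laplace transforms at $\phi$ of $\tau_{-m_n}\calE_n$ and of $\sum_i\delta_{z_i+Y_i}$ are $\E[\e^{-\pair{\calZ_n,g}}]$ and $\E[\e^{-\pair{\calZ_\infty,g}}]$. The function $g$ is continuous, and Jensen's inequality gives
\[
  0\le g(x)\le\int\phi(x+y)\nu(\dd y)\le C\min(1,\e^{\theta x}).
\]
Since $0<\gamma<\theta$, the function $g_\epsilon(x)=(g(x)-\epsilon\e^{\gamma x})_+$ belongs to $\calT$ for every $\epsilon>0$. Moreover,
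\[
  0\le\E[\e^{-\pair{\calZ_n,g_\epsilon}}]-\E[\e^{-\pair{\calZ_n,g}}]\le\E[(\epsilon Q_n)\wedge1].
\]
By tightness, the right side tends to $0$ as $\epsilon\downarrow0$, uniformly in $n$. For fixed $\epsilon$, \eqref{eq:madaule} gives $\E[\e^{-\pair{\calZ_n,g_\epsilon}}]\to\E[\e^{-\pair{\calZ_\infty,g_\epsilon}}]$. As $\epsilon\downarrow0$ we have $g_\epsilon\uparrow g$, so this limit decreases to $\E[\e^{-\pair{\calZ_\infty,g}}]$. Hence $\E[\e^{-\pair{\calZ_n,g}}]\to\E[\e^{-\pair{\calZ_\infty,g}}]$.
\end{proof}

\end{document}
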